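\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal stopping in a general framework: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kobylanski and Quenez on the existence and the form of the minimal optimal stopping time. As in their work, the reward is a family of non negative random variables indexed by stopping times, with finite value, and upper semicontinuous in expectation. The proof rests on two elementary inequalities. It needs neither the strict value function, nor any right continuity property, nor an auxiliary supermartingale. Their theorems on $\varepsilon$-optimal and on maximal optimal stopping times are also obtained, under the original assumptions.

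\medskip
\noindent\textbf{Keywords:} optimal stopping; admissible family; upper semicontinuity in expectation.\\
\textbf{AMS MSC:} 60G40.
\end{abstract}

\section*{Introduction}

This note is concerned with the optimal stopping problem
\[
v(S)=\esssup_{\theta\ge S}E[\phi(\theta)\,|\,\F_S],
\]
where the reward $\phi$ is an \emph{admissible family} of non negative random variables indexed by stopping times, and need not come from a process. The main theorem of Kobylanski and Quenez (2012) assumes only that $v(0)<\infty$ and that $\phi$ is upper semicontinuous in expectation along monotone sequences of stopping times. It states that
\[
\theta_*(S)=\essinf\{\theta\ge S:\ v(\theta)=\phi(\theta)\ \text{a.s.}\}
\]
is the minimal optimal stopping time, and that it is the increasing limit, as $\lambda\uparrow1$, of
\[
\theta^\lambda(S)=\essinf\{\theta\ge S:\ \lambda v(\theta)\le\phi(\theta)\ \text{a.s.}\}.
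\]
The whole difficulty is to show that $\theta^\lambda(S)$ earns at least the fraction $\lambda$ of the value.

The classical method is due to Maingueneau (1978) and El Karoui (1981), for reward processes. It was carried over to admissible families by Kobylanski, Quenez and Rouy-Mironescu (2011). One first shows that the inequality $\lambda v\le\phi$ still holds at time $\theta^\lambda(S)$. One then shows, by means of an auxiliary supermartingale, that $v$ is a martingale up to that time. The first step is a passage to the limit in $v$ from the right, and the 2011 paper carries it out when $\phi$, and hence $v$, is right continuous in expectation. For an upper semicontinuous reward, $v$ may fail to be right continuous. Kobylanski and Quenez (2012) therefore introduce the strict value function $v^+$, prove that it is right continuous in expectation and that $v=\phi\vee v^+$, and argue separately on $\{v>\phi\}$ and on $\{v=\phi\}$. To our knowledge, theirs is the simplest earlier proof of the full theorem.

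Existence alone has been obtained in other ways. Pennanen and Perkki\"o (2018) treat optional processes of class $\mathcal D$ by a convex relaxation and the theorems of Banach--Alaoglu and Krein--Milman. One can also appeal to the theory of supermodular functions on complete lattices, see Milgrom and Roberts (1990). Carmona, Delarue and Lacker (2017) apply that theory to stopping times, for rewards with upper semicontinuous paths and an integrable supremum. These compactness and order arguments do not by themselves identify $\theta_*(S)$, nor do they say anything about $\theta^\lambda(S)$.

\medskip

The proof given here never passes to the limit in $v$ from the right. Call $\sigma$ a \emph{$\lambda$-contact time} if $\lambda v(\sigma)\le\phi(\sigma)$ a.s. We use two facts.
\begin{enumerate}
\item The value is unchanged if only $\lambda$-contact times are allowed (Lemma \ref{lem.restrict}).
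\item The time $\theta^\lambda(S)$ earns at least $\lambda$ times as much as any $\lambda$-contact time $\sigma\ge S$ (Lemma \ref{lem.compare}).
\end{enumerate}
Each takes a few lines, and together they give the required estimate at once.

The first fact is Maingueneau's convex combination argument, applied to a single stopping time instead of a supermartingale. The simplification comes mainly from the second. We approach $\theta^\lambda(S)$ by $\lambda$-contact times that all \emph{precede} the given $\sigma$. Their expected rewards then have a common lower bound, and only the semicontinuity of $\phi$ is needed in the limit. We have not seen this comparison elsewhere. The nearest argument that we know is that of Bouhadou, Lamhadoul and Ouknine (2026). They take a decreasing limit of times at which the reward touches a dominating martingale, and they assume that such times exist.

Section 1 contains standard facts, with their proofs. The new argument is in Section 2.1. The deductions made from it in Sections 2.2 and 2.3 follow Kobylanski and Quenez (2012), and are written out so that no result of optimal stopping theory has to be quoted.

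\medskip

We work on a filtered probability space $(\Omega,\F,(\F_t)_{0\le t\le T},P)$ satisfying the usual conditions, with $\F=\F_T$, with $\F_0$ trivial and with $T\in\,]0,\infty[$. The set of stopping times with values in $[0,T]$ is $\T_0$, and $\T_S=\{\theta\in\T_0:\theta\ge S\}$ for $S\in\T_0$. Relations between random variables hold almost surely. The arrows $\uparrow$ and $\downarrow$ denote monotone almost sure convergence.

Monotone limits of stopping times are stopping times. If $\tau,\tau'\in\T_\theta$ and $B\in\F_\theta$, then $\tau\ind_B+\tau'\ind_{B^c}\in\T_\theta$. We also use the following property of essential suprema (Neveu (1975), Proposition VI-1-1): if a nonempty set of $[0,\infty]$-valued random variables is stable under $\vee$, then it contains a sequence which increases to its essential supremum. The same holds for $\wedge$, decreasing sequences and the essential infimum.

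\section{Basic properties}

\begin{definition}
A family $\phi=(\phi(\theta),\theta\in\T_0)$ of $[0,\infty]$-valued random variables is \emph{admissible} if each $\phi(\theta)$ is $\F_\theta$-measurable, and if $\phi(\theta)=\phi(\theta')$ on $\{\theta=\theta'\}$ for all $\theta,\theta'\in\T_0$.

It is \emph{right} (resp.\ \emph{left}) \emph{USCE}, for upper semicontinuous in expectation, if
\[
\limsup_{n\to\infty}E[\phi(\theta_n)]\le E[\phi(\theta)]
\]
whenever $\theta_n\downarrow\theta$ (resp.\ $\theta_n\uparrow\theta$) in $\T_0$. It is \emph{USCE} if it is both. It is \emph{LCE}, for left continuous in expectation, if $E[\phi(\theta_n)]\to E[\phi(\theta)]$ whenever $\theta_n\uparrow\theta$.
\end{definition}

Throughout the paper, $\phi$ is an admissible family, its value function is
\[
v(S):=\esssup_{\theta\in\T_S}E[\phi(\theta)\,|\,\F_S],\qquad S\in\T_0,
\]
and \emph{we assume that $v(0)=\sup_{\theta\in\T_0}E[\phi(\theta)]<\infty$}. The definition gives $v\ge\phi$ and $v(T)=\phi(T)$. A stopping time $\theta\in\T_S$ is \emph{optimal for $v(S)$} if $v(S)=E[\phi(\theta)\,|\,\F_S]$.

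\begin{proposition}\label{prop.v}
The family $v$ is admissible, and for all $S\in\T_0$ and $\theta\in\T_S$,
\begin{equation}\label{eq.super}
E[\phi(\theta)\,|\,\F_S]\le E[v(\theta)\,|\,\F_S]\le v(S).
\end{equation}
In particular, every $v(\theta)$ is integrable.
\end{proposition}

\begin{proof}
Let $\tau,\tau'\in\T_\theta$ and $B=\{E[\phi(\tau)|\F_\theta]\ge E[\phi(\tau')|\F_\theta]\}$. The time $\tau\ind_B+\tau'\ind_{B^c}\in\T_\theta$ realizes the larger of the two conditional expectations. Hence there are $\tau_n\in\T_\theta$ with $E[\phi(\tau_n)|\F_\theta]\uparrow v(\theta)$. By monotone convergence, $E[v(\theta)|\F_S]=\lim_n E[\phi(\tau_n)|\F_S]\le v(S)$. This proves \eqref{eq.super}, and the case $S=0$ gives the integrability.

Let $\theta'\in\T_0$. The event $C=\{\theta=\theta'\}$ belongs to $\F_\theta\cap\F_{\theta'}$, these two $\sigma$-fields have the same trace on $C$, and $\tau_n=\tau_n\vee\theta'$ on $C$. Therefore
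\[
E[\phi(\tau_n)\,|\,\F_\theta]=E[\phi(\tau_n\vee\theta')\,|\,\F_{\theta'}]\le v(\theta')\quad\text{on }C.
\]
Thus $v(\theta)\le v(\theta')$ on $C$, and equality follows by symmetry.
\end{proof}

\begin{corollary}[Optimality criterion]\label{cor.crit}
For $\theta\in\T_S$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ is optimal for $v(S)$;
\item[(b)] $E[\phi(\theta)]\ge E[v(S)]$;
\item[(c)] $v(\theta)=\phi(\theta)$ and $E[v(\theta)]=E[v(S)]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The terms of \eqref{eq.super} are integrable and $\phi(\theta)\le v(\theta)$. So each assertion says that both inequalities in \eqref{eq.super} are equalities.
\end{proof}

\section{Optimal stopping times}

\subsection{Epsilon-optimal stopping times}

For $S\in\T_0$ and $\lambda\in\,]0,1]$, set
\[
\TT^\lambda_S:=\{\theta\in\T_S:\ \lambda v(\theta)\le\phi(\theta)\},
\qquad
\theta^\lambda(S):=\essinf\,\TT^\lambda_S .
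\]
The set $\TT^\lambda_S$ contains $T$. It is stable under $\wedge$, because $v$ and $\phi$ are admissible. Hence $\theta^\lambda(S)$ is the limit of a non increasing sequence in $\TT^\lambda_S$, and it belongs to $\T_S$. Since $\TT^\lambda_S$ shrinks when $\lambda$ or $S$ increases, $\theta^\lambda(S)$ is non decreasing in $\lambda$ and in $S$.

The next statement is Theorem 2.4 of Kobylanski and Quenez (2012).

\begin{theorem}\label{thm.eps}
If $\phi$ is right USCE, then for all $S\in\T_0$ and $\lambda\in\,]0,1[$,
\[
\lambda v(S)\le E[\phi(\theta^\lambda(S))\,|\,\F_S].
\]
\end{theorem}

We derive it from the two facts announced in the introduction. The first requires no regularity of the reward.

\begin{lemma}\label{lem.restrict}
For all $S\in\T_0$ and $\lambda\in\,]0,1[$,
\[
v(S)=\esssup_{\sigma\in\TT^\lambda_S}E[\phi(\sigma)\,|\,\F_S].
\]
\end{lemma}

\begin{proof}
Call the right hand side $w$, so that $w\le v(S)$. Given $\tau\in\T_S$, put $B=\{\lambda v(\tau)\le\phi(\tau)\}$ and $\sigma=\tau\ind_B+T\ind_{B^c}$. By admissibility, $\sigma\in\TT^\lambda_S$. Moreover,
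\begin{equation}\label{eq.one}
\phi(\tau)\le\lambda v(\tau)+(1-\lambda)\phi(\sigma).
\end{equation}
Indeed, $\phi(\sigma)=\phi(\tau)\le v(\tau)$ on $B$, while $\phi(\tau)<\lambda v(\tau)$ and $\phi(\sigma)\ge0$ on $B^c$. Condition \eqref{eq.one} on $\F_S$, use \eqref{eq.super}, and take the essential supremum over $\tau$. This gives $v(S)\le\lambda v(S)+(1-\lambda)w$. As $v(S)<\infty$ and $\lambda<1$, we get $v(S)\le w$.
\end{proof}

\begin{lemma}\label{lem.compare}
If $\phi$ is right USCE, then for all $S\in\T_0$, $\lambda\in\,]0,1]$ and $\sigma\in\TT^\lambda_S$,
\[
\lambda E[\phi(\sigma)\,|\,\F_S]\le E[\phi(\theta^\lambda(S))\,|\,\F_S].
\]
\end{lemma}

\begin{proof}
Take $\theta_n\in\TT^\lambda_S$ with $\theta_n\downarrow\theta^\lambda(S)$. Replacing $\theta_n$ by $\theta_n\wedge\sigma$, we may assume that $\theta_n\le\sigma$. Then, by the definition of $v(\theta_n)$,
\begin{equation}\label{eq.two}
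\lambda E[\phi(\sigma)\,|\,\F_{\theta_n}]\le\lambda v(\theta_n)\le\phi(\theta_n).
\end{equation}
Consequently, for every $A\in\F_S$,
\[
\lambda E[\phi(\sigma)\ind_A]\le\limsup_{n\to\infty}E[\phi(\theta_n)\ind_A]\le E[\phi(\theta^\lambda(S))\ind_A].
\]
The last inequality is the right USCE property for the sequence $\theta_n\ind_A+T\ind_{A^c}$, after subtraction of the finite constant $E[\phi(T)\ind_{A^c}]$. Since $A$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.eps}]
Take the essential supremum over $\sigma$ in Lemma \ref{lem.compare}, and apply Lemma \ref{lem.restrict}.
\end{proof}

\begin{remark}
The classical proof tries to let $n\to\infty$ in $\lambda v(\theta_n)\le\phi(\theta_n)$. The supermartingale property only gives $E[v(\theta_n)]\le E[v(\theta^\lambda(S))]$, which is the wrong direction. Right continuity of $v$ can indeed fail: the reward $\phi(\theta)=\ind_{\{\theta=0\}}$ is USCE, and $v=\phi$. In \eqref{eq.two}, we replace $v(\theta_n)$ by a lower bound whose expectation does not depend on $n$.
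\end{remark}

\subsection{Existence result and the minimal optimal stopping time}

We now obtain the main result, Theorem 2.9 of Kobylanski and Quenez (2012).

\begin{theorem}[Existence of an optimal stopping time]\label{thm.main}
Let $\phi$ be an admissible USCE family with $v(0)<\infty$, and let $S\in\T_0$. Then
\[
\theta_*(S):=\essinf\{\theta\in\T_S:\ v(\theta)=\phi(\theta)\}
\]
is the minimal optimal stopping time for $v(S)$, and $\theta^\lambda(S)\uparrow\theta_*(S)$ as $\lambda\uparrow1$.
\end{theorem}

\begin{proof}
Note that $\theta_*(S)=\theta^1(S)$. Let $\lambda_n\uparrow1$ be any sequence in $]0,1[$. The times $\theta^{\lambda_n}(S)$ increase to some $\hat\theta\in\T_S$, with $\hat\theta\le\theta_*(S)$. By Theorem \ref{thm.eps} and the left USCE property,
\[
E[v(S)]\le\limsup_{n\to\infty}E[\phi(\theta^{\lambda_n}(S))]\le E[\phi(\hat\theta)].
\]
So $\hat\theta$ is optimal, by Corollary \ref{cor.crit}(b). By Corollary \ref{cor.crit}(c), every optimal $\theta$ satisfies $v(\theta)=\phi(\theta)$, and hence $\theta\ge\theta_*(S)$. This applies in particular to $\hat\theta$. Therefore $\hat\theta=\theta_*(S)$, and this time is optimal and minimal.
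\end{proof}

\subsection{The maximal optimal stopping time}

The proof of the main theorem is complete. For the maximal optimal stopping time, we need the following consequence of Lemma \ref{lem.restrict}.

\begin{corollary}\label{cor.mart}
For all $S\in\T_0$ and $\lambda\in\,]0,1[$, we have $v(S)=E[v(\theta^\lambda(S))\,|\,\F_S]$.
\end{corollary}

\begin{proof}
Each $\sigma\in\TT^\lambda_S$ satisfies $\sigma\ge\theta^\lambda(S)$, so that $E[\phi(\sigma)|\F_S]\le E[v(\theta^\lambda(S))|\F_S]$. Lemma \ref{lem.restrict} then gives one inequality, and \eqref{eq.super} gives the other.
\end{proof}

Set
\[
\A_S:=\{\theta\in\T_S:\ E[v(\theta)]=E[v(S)]\},\qquad\check\theta(S):=\esssup\,\A_S .
\]
The last statement combines Proposition 2.11 and Theorem 2.15 of Kobylanski and Quenez (2012).

\begin{theorem}\label{thm.max}
If $\phi$ is right USCE and $v$ is LCE, then $\check\theta(S)$ is the maximal optimal stopping time for $v(S)$, for every $S\in\T_0$. Both assumptions hold when $\phi$ is USCE.
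\end{theorem}

\begin{proof}
Write $\check\theta=\check\theta(S)$. The set $\A_S$ contains $S$. For $\theta,\theta'\in\A_S$, admissibility gives
\[
E[v(\theta\vee\theta')]+E[v(\theta\wedge\theta')]=E[v(\theta)]+E[v(\theta')]=2E[v(S)].
\]
Neither term on the left exceeds $E[v(S)]$, so $\theta\vee\theta'\in\A_S$. Thus $\check\theta$ is the increasing limit of a sequence in $\A_S$, and $\check\theta\in\A_S$ because $v$ is LCE.

Let $\lambda\in\,]0,1[$. Corollary \ref{cor.mart}, applied at time $\check\theta$, shows that $\theta^\lambda(\check\theta)\in\A_S$. This forces $\theta^\lambda(\check\theta)=\check\theta$. Theorem \ref{thm.eps} at time $\check\theta$ now reads $\lambda v(\check\theta)\le\phi(\check\theta)$. Letting $\lambda\uparrow1$, we get $v(\check\theta)=\phi(\check\theta)$. By Corollary \ref{cor.crit}(c), $\check\theta$ is optimal. By the same criterion, every optimal stopping time lies in $\A_S$, and so is at most $\check\theta$.

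Finally, let $\phi$ be USCE and let $S_n\uparrow S$. The times $\theta_*(S_n)$ increase to some $\bar\theta\in\T_S$. By \eqref{eq.super}, Theorem \ref{thm.main} and the left USCE property,
\[
E[v(S)]\le\lim_{n\to\infty}E[v(S_n)]=\lim_{n\to\infty}E[\phi(\theta_*(S_n))]\le E[\phi(\bar\theta)]\le E[v(S)].
\]
Hence $v$ is LCE.
\end{proof}

\begin{remark}
The two lemmas on which Kobylanski and Quenez (2012) base their proof are here by-products. Their Lemma 2.7 is Corollary \ref{cor.mart}. Their Lemma 2.5 states that $S':=\theta^\lambda(S)$ is itself a $\lambda$-contact time when $\phi$ is right USCE and $\lambda<1$. To see this, note that $\TT^\lambda_{S'}=\TT^\lambda_S$, so that $\theta^\lambda(S')=S'$, and apply Theorem \ref{thm.eps} at time $S'$.
\end{remark}

\end{document}
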